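\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title{The shape of a random walk which lingers at every site it visits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Condition a simple random walk on $\Z^d$, run for time $t$, to spend time at least $\beta$ at every site it visits. Benjamini asked whether its range has a limit shape when $\beta=\beta(t)\to\infty$. We prove that in the plane it does, for every such $\beta=o(t)$: the range fills a square of side $(\pi^2t/\beta)^{1/3}$, with no holes in the bulk. In every dimension we find the exact exponential cost of the conditioning, and show that the rescaled range approaches the minimisers of the Dirichlet eigenvalue plus the $\ell^1$ perimeter. For $d\ge3$ these have flat facets but are never polytopes, so the limit is not a cube. We also show that the walk condenses for every $\beta>0$, which was known only above a positive threshold.
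\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

Let $d\ge2$ and let $X$ be the continuous time simple random walk on $\Z^d$, with rate one per edge. Its law from $x$ is $\PP_x$, and $\PP=\PP_0$. Write $\ell_t(x)$ for the time spent at $x$ before $t$, and $R_t$ for the range. We study the law $\PP^*=\PP(\,\cdot\mid\cE_t)$, where
\[
\cE_t=\{\ell_t(x)\ge\beta\text{ for all }x\in R_t\}.
\]
Put
\[
L=(t/\beta)^{1/(d+1)},\qquad\text{so that}\qquad t/L^2=\beta L^{d-1}.
\]
Limits are taken along arbitrary sequences $(t,\beta)$ with $L\to\infty$.

Benjamini asked whether $R_t$ obeys a shape theorem under $\PP^*$ when $\beta\to\infty$. This was the question from which the work of Berestycki and Yadin \cite{BY} began. They showed that $L$ is the right length scale in the plane when $\beta$ exceeds the logarithm of the connective constant, and they conjectured that the shape for large $\beta$ is a square. Our first result answers the question in the plane and proves this prediction. Let $Q=(-\frac12\pi^{2/3},\frac12\pi^{2/3})^2$.

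\begin{thm}\label{T:plane}
Let $d=2$ and $\beta\to\infty$. Then
\[
\log\PP(\cE_t)=-(6+o(1))\,(\pi^2\beta^2t)^{1/3}.
\]
If $z_t$ is the centre of the smallest axis-parallel rectangle containing $R_t$, then for every $\eta\in(0,1)$,
\[
\PP^*\Big(\big(z_t+(1-\eta)LQ\big)\cap\Z^2\ \subset\ R_t\ \subset\ z_t+(1+\eta)LQ\Big)\to1.
\]
\end{thm}

No relation between the speeds of $\beta$ and $L$ is assumed. In particular the theorem covers the limit $t\to\infty$ followed by $\beta\to\infty$.

In general dimension the shape solves a variational problem. For $\Omega\subset\R^d$ of finite positive measure, let
\[
\lambda(\Omega)=\inf\Big\{\int|\nabla u|^2:\ u\in H^1(\R^d),\ \|u\|_2=1,\ u=0\text{ a.e.\ off }\Omega\Big\},
\qquad
\Per(\Omega)=\sum_{i=1}^d|D_i\mathbf 1_\Omega|(\R^d).
\]
Thus $\Per(\Omega)=\int_{\p\Omega}\|\nu\|_1$ for smooth sets. Define
\begin{equation}\label{chi}
\chi=\inf_\Omega\big(\lambda(\Omega)+\Per(\Omega)\big).
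\end{equation}
We shall see that a minimiser $\Omega$ has a unique positive normalised principal eigenfunction $\varphi_\Omega$. For $A\subset\Z^d$ put $\widehat A=L^{-1}(A+[-\frac12,\frac12)^d)$, and let $\mu_t=t^{-1}\int_0^t\delta_{X_s/L}\,ds$.

\begin{thm}\label{T:alld}
Let $d\ge2$ and $\beta\to\infty$. Then \eqref{chi} has minimisers, and
\[
\log\PP(\cE_t)=-(\chi+o(1))\,\beta L^{d-1}.
\]
For every $\eta>0$, with $\PP^*$-probability tending to one, there is a minimiser $\Omega$ such that $|\widehat R_t\triangle\Omega|<\eta$ and the Prokhorov distance between $\mu_t$ and $\varphi_\Omega^2\,dx$ is less than $\eta$.
\end{thm}

The square was predicted in \cite{BY} because it minimises the edge boundary at fixed volume. The same reasoning would predict a cube in higher dimensions, and there it fails. Call a set $\Omega$ \emph{monotone} if $x\in\Omega$ and $|y_i|\le|x_i|$ for all $i$ imply $y\in\Omega$.

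\begin{thm}\label{T:geom}
Up to a translation and a null set, every minimiser $\Omega$ of \eqref{chi} is open, bounded, monotone, and invariant under the symmetries of the cube. Moreover:
\begin{enumerate}
\item If $d=2$ then $\Omega=Q$ and $\chi=6\pi^{2/3}$.
\item If $d\ge3$ then $\Omega$ has a flat facet of positive $(d-1)$-dimensional measure in each of the $2d$ coordinate directions. However, $\overline\Omega$ is not a polytope, nor a finite union of polytopes.
\end{enumerate}
\end{thm}

For $d\ge3$ these results stop short of a complete answer to Benjamini's question. We do not prove that the minimiser is unique, and the convergence is in volume rather than in Hausdorff distance.

Finally, it was left open in \cite{BY} whether the walk condenses when $\beta$ is below their threshold. It does.

\begin{thm}\label{T:allbeta}
For every $d\ge2$ and $\beta_*>0$ there are $c,C>0$ such that, if $\beta\ge\beta_*$,
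\[
\PP^*\big(\diam R_t\ge cL\text{ and }|R_t|\le CL^d\big)\to1 .
\]
If $d=2$ then also $\PP^*(\diam R_t\le CL)\to1$.
\end{thm}

\subsection{Some related problems}

The closest earlier result is due to Biskup and Procaccia \cite{BP1}. They weight a planar walk by the outer edge boundary of its range, and prove a shape theorem for the range with its holes filled in, as $t\to\infty$ and then the temperature tends to zero. The functional ``eigenvalue plus perimeter'' is theirs. In \cite{BP2} they analyse it in the plane for every norm; Theorem \ref{T:geom}(1) is the $\ell^1$ case of their result, in a larger class of sets.

Our problem differs in that no perimeter appears in the definition of $\PP^*$. The surface term is a large deviation cost paid by the walk itself. It has the same order as the cost of confinement, and its exact constant has to be found. We also treat all dimensions and the range itself, holes included.

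When the penalty is the volume of the range, the limit is a ball and the scale is $t^{1/(d+2)}$. See Donsker and Varadhan \cite{DV} for the partition function, and Bolthausen \cite{Bo}, Berestycki and Cerf \cite{BC}, and Ding, Fukushima, Sun and Xu \cite{DFSX} for the shape and the absence of holes. The opposite constraint, an upper bound on the local times, was studied in one dimension by Benjamini and Berestycki \cite{BB}.

\subsection{Main ideas in the proof; organisation of the paper}

Suppose that the range is $A$. For each edge leaving $A$, the walk waits a time at least $\beta$ at its inner endpoint without crossing it, which has probability $e^{-\beta}$. This suggests a cost of $\beta$ per boundary edge, in addition to the cost of confinement.

Section \ref{S:lower} shows that this cost is achievable even when $\beta$ grows very slowly. As in \cite{BY}, we tilt the walk towards a profile which increases away from the boundary. We then separate the two tasks. The tilted walk covers $A$ in a negligible fraction of the time, a short tour repairs the few sites it neglected, and confinement is paid for afterwards.

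Section \ref{S:var} studies the minimisers. To see why the cube fails, cut a groove of width $\eps$ along one of its edges. The eigenvalue increases by $O(\eps^4)$. The perimeter is unchanged if $d=2$, but it drops by order $\eps^2$ if $d\ge3$.

Section \ref{S:upper} proves the upper bound. We spend a fraction $1-\eps$ of the killing across the boundary on the surface term. The remaining fraction acts as a Robin boundary condition, which on the scale $L$ is as strong as a Dirichlet one. So the two costs add.

Section \ref{S:fill} excludes holes in the plane. A single hole costs only about $\beta L/\log L$, which the large deviation estimate cannot detect. We use two resampling arguments: the first finds a fully visited annulus around a given site, and the second fills its interior.

Throughout, $\p A$ is the set of edges with exactly one endpoint in $A$, and $\nabla f(e)$ is the difference of $f$ across the edge $e$.

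\section{Quantitative estimates for the lower bound}\label{S:lower}

A \emph{staircase domain} is a finite union $U$ of boxes $\prod_i(-a_i,a_i)$. Let $A=NU\cap\Z^d$ with $N$ large. Let $r(x)$ be the graph distance from $x$ to $\Z^d\setminus A$, and note that
\begin{equation}\label{layers}
|\{x\in A:r(x)\le k\}|\le CkN^{d-1}.
\end{equation}
In this section $c,C$ depend only on $U$. Let $p^A_s$ be the heat kernel killed outside $A$, and $\lambda_A$ the principal Dirichlet eigenvalue. Any two sites of $A$ are joined in $A$ by a path of length at most $CN$, so $p^A_N(x,y)\ge e^{-CN}$. Also $\sum_xp^A_s(x,x)\ge e^{-s\lambda_A}$. Hence
\begin{equation}\label{stay}
p^A_s(x,y)\ge e^{-CN-s\lambda_A}\qquad(x,y\in A,\ s\ge2N).
\end{equation}

\begin{prop}\label{P:cover}
Given $\delta\in(0,\frac12)$ and $\beta_*>0$, there is $C'=C'(U,\delta,\beta_*)$ such that for all large $N$, all $\beta\ge\beta_*$, $y\in A$ and $T\ge C'\beta N^{d+1/2}$,
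\[
\PP_y\big(R_T=A,\ \ell_T\ge\beta\text{ on }A,\ X_T=y\big)\ge
\exp\big(-T\lambda_A-(1+C\delta)\beta|\p A|-C'N^{d-1}\big).
\]
\end{prop}

\subsection{Change of measure}

Let $g=\sqrt\beta\,(1+\delta r^{1/4})$ on $A$ and $g=0$ elsewhere. Put
\[
m=g^2,\qquad T_0=\sum_xm(x)\le C\beta N^{d+1/2},\qquad \varpi=m/T_0 .
\]
Let $\Q$ be the law of the chain on $A$ with jump rates $g(y)/g(x)$, started from its reversible measure $\varpi$. On paths which stay in $A$ up to time $T_0$,
\[
\frac{d\PP_\varpi}{d\Q}=\frac{g(X_0)}{g(X_{T_0})}\exp\int_0^{T_0}\frac{\Delta g}{g}(X_s)\,ds .
\]
By stationarity, the relative entropy of $\Q$ with respect to $\PP_\varpi$ on $[0,T_0]$ is $H=-\sum g\Delta g=\sum_e(\nabla g(e))^2$. The edges of $\p A$ contribute $(1+\delta)^2\beta|\p A|$. By \eqref{layers} and summation by parts, the other edges contribute at most $C\delta^2\beta N^{d-1}\sum_kk^{-3/2}$. Since $|\p A|\ge cN^{d-1}$,
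\begin{equation}\label{entropy}
H\le(1+C\delta)\beta|\p A| .
\end{equation}

\subsection{Flows and tail estimates for local time}

For $f:A\to\R$ let $\cD(f)=\sum g(x)g(y)(f(x)-f(y))^2$, where the sum is over the edges $xy$ inside $A$.

\begin{lem}\label{L:flow}
For $x\in A$ and $f:A\to\R$,
\[
\sum_y\varpi(y)(f(y)-f(x))^2\le\rho(x)\cD(f),\qquad\text{where }\rho(x)=C_\delta\,\beta^{-1}r(x)^{-1/4}.
\]
\end{lem}

\begin{proof}
We use random paths, as in \cite[Chapter 2]{LP} and \cite{BY}. Choose $\kappa>0$ so that $[-2\kappa,2\kappa]^d$ lies in every box of $U$, and let $Y$ be uniform in $[-\kappa N,\kappa N]^d\cap\Z^d$. Join $x$ to $Y$ by a lattice path which is monotone in each coordinate and stays within bounded distance of the segment $[x,Y]$.

The lattice cube of radius $\lfloor(r(x)-1)/d\rfloor$ around $x$ lies in $A$. Its outermost corner lies in one of the boxes of $NU$, so the whole cube does. That box contains the path, and also the cube of radius $\kappa N$ around $Y$. By convexity of the box, the $k$th site of the path has $r\ge c(r(x)+k)$.

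Let $\theta(e)$ be the probability that the path uses $e$. For edges at distance $k$ from $x$ we have $\theta(e)\le C(1+k)^{1-d}$, and these values sum to at most $C$. By Cauchy--Schwarz,
\[
\big(f(x)-\E f(Y)\big)^2\le\frac{C_\delta}\beta\,\cD(f)\sum_{k\ge0}(1+k)^{1-d}(r(x)+k)^{-1/2}\le\frac{C_\delta}{\beta}\,r(x)^{-1/4}\,\cD(f).
\]
Apply this at $x$ and at $y$, and average over $y$. Since $\varpi\le C_\delta N^{-d}$, \eqref{layers} gives $\sum_y\varpi(y)r(y)^{-1/4}\le C_\delta N^{-1/4}\le C_\delta r(x)^{-1/4}$.
\end{proof}

\begin{lem}\label{L:tail}
For all $x\in A$, $\ \Q(\ell_{T_0}(x)<\beta)\le\exp(-c_\delta\beta r(x)^{1/4})$.
\end{lem}

\begin{proof}
Write $m=m(x)$ and $\rho=\rho(x)$, and let $\theta>0$. By the Feynman--Kac formula, $\E_\Q e^{-\theta\ell_{T_0}(x)}\le e^{-\gamma}$, where
\[
\gamma=\inf\{\cD(f)+\theta mf(x)^2:\ \|f\|_{L^2(\varpi)}=1\}.
\]
For such $f$, Lemma \ref{L:flow} gives $1\le|f(x)|+\sqrt{\rho\cD(f)}$. So $\gamma\ge\theta m/(1+\theta m\rho)$ by Cauchy--Schwarz. Take $\theta=\delta/(m\rho)$. Since $m\ge(1+\delta)^2\beta$,
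\[
\log\Q(\ell_{T_0}(x)<\beta)\le\theta\beta-\gamma\le\frac\delta\rho\Big(\frac\beta m-\frac1{1+\delta}\Big)\le-\frac{\delta^2}{(1+\delta)^2\rho}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:cover}]
Let $D=\{x\in A:\ell_{T_0}(x)<\beta\}$. By Lemma \ref{L:tail} and \eqref{layers},
\[
\E_\Q\sum_{x\in D}r(x)\le\xi N^{d-1},\qquad\text{where }\xi=C\sum_{k\ge1}k^2e^{-c_\delta\beta k^{1/4}}.
\]
Note that $(1+\beta)\xi$ is bounded for $\beta\ge\beta_*$. Let $G$ be the event that the walk stays in $A$ up to time $T_0$ and $\sum_{x\in D}r(x)\le\xi N^{d-1}/\delta$. Then $\Q(G)\ge1-\delta$. The entropy inequality $\PP_\varpi(G)\ge\Q(G)e^{-(H+1)/\Q(G)}$ and \eqref{entropy} give
\[
\PP_\varpi(G)\ge c\exp(-(1+C\delta)\beta|\p A|).
\]

We now impose four successive stages. During the first $N$ units of time the walk stays in $A$; its sub-probability law is then at least $e^{-CN}\varpi$. During the next $T_0$ units it realises $G$.

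In the third stage it repairs $D$. Take the inner vertex boundaries of the boxes making up $A$, together with the part of the first axis lying in $A$. Add a shortest path from each site of $D$ to $\{r=1\}$, and a path to the current position. This gives a connected subset of $A$ containing $D$, with $M\le C'N^{d-1}$ sites. Let the walk go around a spanning tree of this set. Require all holding times to be at most $1$, except at one visit to each site of $D$, where the holding time must lie in $[\beta,\beta+1]$. This has probability at least $e^{-CM-2d\beta|D|}\ge e^{-C'N^{d-1}}$ and takes time at most $C'\beta N^{d-1}$.

In the last stage the walk stays in $A$ until time $T$ and ends at $y$. We bound the probability of this by \eqref{stay}.
\end{proof}

\section{The variational problem}\label{S:var}

We use standard facts on sets of finite perimeter from \cite{Ma}. If $\Omega$ is monotone then
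\begin{equation}\label{proj}
\Per(\Omega)=2\sum_i|\Pi_i\Omega|,
\end{equation}
where $\Pi_i$ is the projection along $e_i$.

Steiner symmetrisation in the direction $e_i$ does not increase $\lambda$. It contracts $L^1$ distances, so it does not increase $|D_j\mathbf 1_\Omega|(\R^d)$ for $j\ne i$. It strictly decreases $|D_i\mathbf 1_\Omega|(\R^d)$, unless almost every line parallel to $e_i$ meets $\Omega$ in an interval, up to a null set. Symmetrising in all $d$ directions produces a monotone set.

\begin{lem}\label{L:approx}
For every $\eta>0$ there are a staircase domain $U$ and $\psi\in C_c^\infty(U)$ with $\|\psi\|_2=1$ and $\int|\nabla\psi|^2+\Per(U)\le\chi+\eta$.
\end{lem}

\begin{proof}
Take a nearly optimal monotone $\Omega$ and a nearly optimal test function $u$. A monotone set differs from its interior by a null set, so we may take $\Omega$ open. Replace $u$ by $u((1+\eps)\,\cdot)$ and cut it off far from the origin. Its support is now a compact set covered by centred open boxes contained in $\Omega$. Let $U$ be the union of a finite subcover. Then $\Per(U)\le\Per(\Omega)$ by \eqref{proj}. Mollify and normalise to obtain $\psi$.
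\end{proof}

\begin{proof}[Proof of Theorem \ref{T:geom}]
Let $\Omega$ be a minimiser, $\lambda=\lambda(\Omega)$, and $u\ge0$ a normalised principal eigenfunction. It is standard that $u$ is bounded and that $\Delta u\ge-\lambda u$ on $\R^d$.

\medskip\noindent\textbf{Step 1: $\Omega$ is open and connected.}
We follow De Philippis and Velichkov \cite{DPV}, who treat the Euclidean perimeter. Enlarging $\Omega$ does not increase $\lambda$, so $\Per(\Omega)\le\Per(\Omega\cup B_r(x))$. Let $v(r)=|B_r(x)\setminus\Omega|$. The isoperimetric inequality then gives $v^{(d-1)/d}\le Cv'$ almost everywhere. So either $v(r)=0$ for some $r>0$, or $v(r)\ge cr^d$ for all $r$. The points of the first kind form an open set equal to $\Omega$ almost everywhere, and from now on $\Omega$ denotes this set.

For $x\notin\Omega$, the mean value inequality and the density bound give
\[
\sup_{B_r(x)}u\le(1-c)\sup_{B_{4r}(x)}u+Cr^2 .
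\]
So $u$ is continuous on $\R^d$ and vanishes off $\Omega$. It is analytic in $\Omega$.

Let $\Omega'$ be a component on which $u>0$. Then $\lambda(\Omega')=\lambda$. At points of $\p\Omega'\subset\p\Omega$, the complement of $\Omega$ has positive lower density. So the essential boundary of $\Omega'$ lies in that of $\Omega$, and $\Omega'$ has finite perimeter by Federer's criterion. The reduced boundaries of $\Omega'$ and $\Omega\setminus\Omega'$ are disjoint, because $\Omega$ would have density one at a common point. Hence $\Per(\Omega)=\Per(\Omega')+\Per(\Omega\setminus\Omega')$, and minimality forces $\Omega=\Omega'$. In particular $\lambda$ is simple and $\Omega=\{u>0\}$. We write $\varphi_\Omega=u$.

\medskip\noindent\textbf{Step 2: symmetry.}
We use the reflection argument of Lopes \cite{Lo}. Let $H$ be a hyperplane with normal $e_i$ or $e_i\pm e_j$ which bisects the measure $u^2dx$, and let $\sigma$ be the reflection in $H$. It preserves the $\ell^1$ norm of vectors. Reflecting either half of $(\Omega,u)$ gives a competitor $(\Omega^\pm,u^\pm)$, and the two energies add up to at most $2\chi$. So $\Omega^+$ is a minimiser with eigenfunction $u^+$.

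The connected set $\Omega$ meets $H$ at some point. Near this point $u$ and $u^+$ are both analytic, and they agree on one side of $H$. Hence $u=u\circ\sigma$ on a component of $\Omega\cap\sigma\Omega$. Since $u$ is continuous and $\Omega=\{u>0\}$, this component is closed in $\Omega$, so it equals $\Omega$. All these mirrors therefore pass through the barycentre of $u^2dx$, which we take as the origin. They generate the symmetries of the cube.

Steiner symmetrisation cannot lower the energy. So almost every axis-parallel line meets $\Omega$ in an interval, up to a null set, and this interval is symmetric. Thus $\Omega$ is monotone.

If $d=2$, \eqref{proj} shows that $\Omega$ has the same perimeter as its bounding rectangle. So it equals this rectangle, which is a square of some side $a$. Minimising $2\pi^2a^{-2}+4a$ gives $a=\pi^{2/3}$, and proves (1).

\medskip\noindent\textbf{Step 3: boundedness and facets.}
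Let $d\ge3$. Let $\Omega'\subset\Omega$, and let $\zeta$ be a bounded Lipschitz function such that $u\zeta$ vanishes off $\Omega'$. We have $\int|\nabla(u\zeta)|^2=\lambda\int u^2\zeta^2+\int u^2|\nabla\zeta|^2$. So minimality gives
\begin{equation}\label{cut}
\Per(\Omega)-\Per(\Omega')\le2\int u^2|\nabla\zeta|^2\qquad\text{whenever }\int u^2\zeta^2\ge\tfrac12 .
\end{equation}

For $m\ge0$ let $s(m)$ be the $(d-1)$-dimensional measure of $\Omega\cap\{x_1=m\}$. It is non-increasing. Let $m_0$ be such that $\{|x_1|<m_0\}$ carries half of $u^2dx$, and put $\gamma=(d-2)/(d-1)\in(0,1)$.

Take $\Omega'=\Omega\cap\{|x_1|<m\}$, and let $\zeta$ go linearly from $1$ at $|x_1|=m-h$ to $0$ at $|x_1|=m$. The projection $\Pi_1\Omega$ is unchanged. By \eqref{proj} and the isoperimetric inequality in the sections, the left side of \eqref{cut} is at least $c\int_m^\infty s^\gamma$. Hence
\begin{equation}\label{DG}
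s(m+h)^\gamma\le Ch^{-2}s(m-h)\sup_{|x_1|\ge m-h}u^2\qquad(m-h\ge m_0).
\end{equation}
Bound the supremum by a constant, and apply \eqref{DG} between consecutive terms of the sequence $m+h(1-2^{-k})$. De Giorgi's iteration then shows that, for $m\ge m_0$,
\begin{equation}\label{ext}
s(m)\le ch^{2(d-1)}\quad\Longrightarrow\quad s(m+h)=0 .
\end{equation}
Since $s(m)\to0$ as $m\to\infty$, $\Omega$ is bounded.

Let $a=\sup_\Omega x_1>m_0$. By \eqref{ext}, $s(a-h)\ge ch^{2(d-1)}$ for small $h$. By the maximum principle $u\le C(a^2-x_1^2)$, so \eqref{DG} gives $s(a-h)^\gamma\le Cs(a-2h)$. If $s(a-h)$ tended to zero as $h\downarrow0$, then $s(a-2^{-k})$ would decay doubly exponentially in $k$, contradicting the polynomial lower bound. So the sections decrease to a monotone set $F$ of positive measure, and $\{a\}\times F\subset\p\Omega$ is a facet.

\medskip\noindent\textbf{Step 4: $\overline\Omega$ is not a union of finitely many polytopes.}
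Suppose that it is. Then so is $S=\Pi_d\overline\Omega\subset\R^{d-1}$. Write $x=(x',x_d)$. Choose a unit vector $n$ with positive coordinates such that $n\cdot x'$ has a unique maximiser $p$ on $S$. Then
\[
n\cdot(p-x')\ge c|x'-p|\qquad(x'\in S).
\]
Since $d-1\ge2$, there is a unit vector $e\perp n$. Use polar coordinates $(\varrho,\vartheta)$ for the projection of $x'-p$ onto the plane spanned by $-n$ and $e$. Then $\Omega$ lies in a wedge $|\vartheta|\le\vartheta_0<\pi/2$. For small $\alpha>0$, the function $w=\varrho^{1+\alpha}\cos((1+2\alpha)\vartheta)$ is non-negative on this wedge and satisfies $\Delta w\le-c$ in $\Omega$. Therefore
\[
u\le Cw\le C|x'-p|^{1+\alpha}.
\]

Let $\Omega'=\Omega\cap\{\sum_{i<d}n_i|x_i|<n\cdot p-\eps\}$, which is monotone. The set $S$ has positive density at $p$, so \eqref{proj} gives $\Per(\Omega)-\Per(\Omega')\ge c\eps^{d-1}$. Let $\zeta$ be the corresponding linear cutoff of width $\eps$. Within $\Omega$, its gradient is supported where $x'$ is within $C\eps$ of $p$ or of one of its mirror images. So \eqref{cut} gives
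\[
c\eps^{d-1}\le C\eps^{-2}\,\eps^{d-1}\,\eps^{2+2\alpha},
\]
which is false for small $\eps$.
\end{proof}

\section{Proof of Theorems \ref{T:alld} and \ref{T:allbeta}}\label{S:upper}

Define $\chi_t$ by $\PP(\cE_t)=\exp(-\chi_t\beta L^{d-1})$.

\begin{cor}\label{C:lower}
If $\beta\ge\beta_*$ then $\limsup\chi_t\le C(d,\beta_*)$. If $\beta\to\infty$ then $\limsup\chi_t\le\chi$.
\end{cor}

\begin{proof}
Take $U,\psi$ from Lemma \ref{L:approx}, and apply Proposition \ref{P:cover} with $N=L$, $T=t$ and $y=0$. We have $L^2\lambda_A\le\int|\nabla\psi|^2+o(1)$ and $L^{1-d}|\p A|\to\Per(U)$. Thus
\[
\chi_t\le\chi+\eta+C\delta\Per(U)+C'/\beta+o(1).
\]
This gives the first claim. For the second, let $\beta\to\infty$, then $\delta\to0$, then $\eta\to0$.
\end{proof}

\subsection{Adding the two costs}

Let $A_t$ be the \emph{hull} of $R_t$, that is, the complement of the infinite component of $\Z^d\setminus R_t$. Its edge boundary is a minimal cutset surrounding the origin. Such cutsets are connected in a fixed finite range sense (see \cite{Ti}), so there are at most $C^s$ possible hulls $A$ with $|\p A|=s$. Each has $|A|\le Cs^{d/(d-1)}$.

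Let $d_A(x)$ be the number of edges of $\p A$ at $x\in A$. For $\eps\in(0,\frac12)$ and $f$ vanishing off $A$, put
\[
\cD_{A,\eps}(f)=L^{2-d}\Big(\sum_{e\subset A}(\nabla f(e))^2+\eps\sum_xd_A(x)f(x)^2\Big).
\]
For $S\subset A\setminus\{0\}$ and a bounded continuous $W:\R^d\to\R$, let $\Lambda_\eps(A,S,W)$ be the minimum of
\[
\cD_{A,\eps}(f)+L^{-d}\sum_xW(x/L)f(x)^2
\]
over those $f$ which vanish off $A\setminus S$ and satisfy $L^{-d}\sum f^2=1$. We claim that for every $w\in\R$,
\begin{multline}\label{FK}
\PP\big(\cE_t,\ A_t=A,\ R_t\cap S=\emptyset,\ \mu_t(W)\le w\big)\\
\le|A|^{1/2}\exp\Big(-\beta L^{d-1}\big(\Lambda_\eps(A,S,W)-w\big)-(1-\eps)\beta|\p A|\Big).
\end{multline}
Indeed, on this event every site with $d_A(x)>0$ belongs to $R_t$. So the random variable
\[
\exp\Big((1-\eps)\sum_xd_A(x)(\ell_t(x)-\beta)+tL^{-2}\big(w-\mu_t(W)\big)\Big)
\]
is at least $1$ there. Take its expectation over paths which stay in $A\setminus S$. This involves the semigroup of $-\Delta-(1-\eps)d_A+L^{-2}W(\cdot/L)$ with Dirichlet conditions off $A\setminus S$. The lowest eigenvalue of this operator is $L^{-2}\Lambda_\eps(A,S,W)$, and \eqref{FK} follows.

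Write $W_z=W(\cdot-z/L)$.

\begin{lem}\label{L:good}
Let $\beta\to\infty$ and fix $\eps,\eta$ and $W$. With $\PP^*$-probability tending to one, for all $z\in A_t$ and all $S\subset A_t\setminus R_t$ with $|S|\le L^{d-3/2}$,
\begin{equation}\label{good}
\Lambda_\eps(A_t,S,W_z)+(1-2\eps)L^{1-d}|\p A_t|\le\chi_t+\eta+\mu_t(W_z).
\end{equation}
\end{lem}

\begin{proof}
Fix $(A,S,z)$ with $|\p A|=s$. By \eqref{FK}, the $\PP^*$-probability that $A_t=A$, $R_t\cap S=\emptyset$ and \eqref{good} fails is at most $|A|^{1/2}\exp(-\eta\beta L^{d-1}-\eps\beta s)$. Put $M=L^{d-3/2}$. Since $|A|\le Cs^2$ and $s^M\le e^sM^M$, there are at most $C^se^{CM\log M}$ triples for a given $s$. As $M\log M=o(L^{d-1})$ and $\eps\beta\to\infty$, the sum over all triples tends to zero.
\end{proof}

\subsection{Convergence of the shape}

Fix a sequence $(t_n,\beta_n)$ with $\beta_n\to\infty$. Fix also a countable dense subset of $C_c(\R^d)$ which is closed under multiplication by rationals. A diagonal argument gives events $G_n$ with $\PP^*(G_n)\to1$ and the following property. For each $\eps\in\{\frac13,\frac14,\dots\}$ and each $W$ in this set, \eqref{good} holds on $G_n$ for all large $n$, with $\eta=\eta_n\to0$.

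\begin{lem}\label{L:compact}
Choose any path in $G_n$ for each large $n$. Then there are a subsequence, sites $z_n$ and a minimiser $\Omega$ such that $\chi_{t_n}\to\chi$ and $L^{1-d}|\p A_{t_n}|\to\Per(\Omega)$. Moreover, after translation by $-z_n/L$, both $\widehat A_{t_n}$ and $\widehat R_{t_n}$ converge to $\Omega$ in volume, and $\mu_{t_n}$ converges weakly to $\varphi_\Omega^2dx$.
\end{lem}

\begin{proof}
We write $A_n,R_n,\mu_n,\chi_n$, and pass to subsequences freely. By \eqref{good} and Corollary \ref{C:lower}, we may assume that $\chi_n\to\chi'\le\chi$ and that $\Per(\widehat A_n)=L^{1-d}|\p A_n|\to p<\infty$. The volumes $|\widehat A_n|$ are then bounded.

\medskip\noindent\textbf{Step 1: concentration--compactness} (cf.\ \cite{Li}).
Tile $\R^d$ by unit cubes, and rank them in decreasing order of the volume of $\widehat A_n$ which they contain. The cube of rank $j$ contains volume at most $C/j$. We may assume that for each $j$ this cube eventually always meets $\widehat A_n$ or eventually never does, and we keep only ranks of the first kind. We may also assume that the relative position of any two ranks is eventually constant or tends to infinity. This divides the ranks into groups.

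For the $k$th group choose $z_n^k\in A_n$ such that $z_n^k/L$ stays at bounded distance from its first cube. By compactness in $BV$, we may assume that $\widehat A_n-z_n^k/L$ converges locally in volume to a set $\Omega^k$. Different groups move apart, so
\[
\sum_k\Per(\Omega^k)\le p,\qquad\sum_k|\Omega^k|<\infty .
\]

Fix $\eps$. Let $f_n$ be normalised functions on $A_n$ with $\cD_{A_n,\eps}(f_n)$ bounded, and let $u_n$ be their multilinear interpolations on the grid $L^{-1}\Z^d$. Then $u_n$ is bounded in $H^1$, and it is within $O(1/L)$ in $L^2$ of the piecewise constant interpolation. On a unit cube $K$, the Sobolev and H\"older inequalities give
\[
\int_{K\cap\widehat A_n}u_n^2\le C|K\cap\widehat A_n|^{1/d}\,\|u_n\|_{H^1(K)}^2 .
\]
So the cubes of rank greater than $j$ carry mass at most $C_\eps j^{-1/d}+o(1)$. The weak limits $u^k$ of $u_n(\cdot+z_n^k/L)$ therefore vanish off $\Omega^k$ and satisfy $\sum_k\|u^k\|_2^2=1$. We also have
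\begin{equation}\label{lsc}
\sum_k\int|\nabla u^k|^2\le\liminf\cD_{A_n,\eps}(f_n).
\end{equation}
To see this, discard the grid cells which contain an edge of $\p A_n$. Their total volume is $O(1/L)$, so discarding them does not change the weak limits of the gradients. On the remaining cells, $\int|\nabla u_n|^2\le\cD_{A_n,\eps}(f_n)$ by Jensen's inequality.

\medskip\noindent\textbf{Step 2: there is a single, optimal droplet.}
Apply \eqref{lsc} to the functions which attain $\Lambda_\eps(A_n,\emptyset,0)$. Using \eqref{good} and letting $\eps\to0$, we get $\inf_k\lambda(\Omega^k)+p\le\chi'$. By the Faber--Krahn inequality the infimum is attained. Let $\Omega$ be a set attaining it, and $z_n$ the corresponding sites. Then
\[
\chi\le\lambda(\Omega)+\Per(\Omega)\le\lambda(\Omega)+p\le\chi'\le\chi .
\]
So $\Omega$ is a minimiser, $\chi'=\chi$, $p=\Per(\Omega)$, and the other sets $\Omega^k$ are null.

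From now on translate everything by $-z_n/L$. The part of $\widehat A_n$ outside a suitable large ball has perimeter tending to zero, and hence volume tending to zero. Thus $\widehat A_n\to\Omega$ in volume. Also, in Step 1 there is now only one non-zero limit $u$. It has norm one, so $u_n\to u$ strongly in $L^2$.

\medskip\noindent\textbf{Step 3: the occupation measure.}
Let $\lambda(\Omega,W)$ be the principal Dirichlet eigenvalue of $-\Delta+W$ in $\Omega$. By \eqref{lsc} and strong convergence, $\liminf\Lambda_\eps(A_n,\emptyset,W_{z_n})\ge\lambda(\Omega,W)$. So \eqref{good} gives, as $\eps\to0$,
\[
\lambda(\Omega,W)-\lambda(\Omega)\le\liminf\mu_n(W).
\]
Replace $W$ by $\pm\theta W$ and let $\theta\downarrow0$ through the rationals. Since $\lambda(\Omega)$ is simple, we obtain $\mu_n(W)\to\int W\varphi_\Omega^2$. This proves the weak convergence.

\medskip\noindent\textbf{Step 4: the holes have negligible volume.}
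Let $V_n=A_n\setminus R_n$, and suppose that $|\widehat V_n|\ge\eta>0$ along a subsequence. Give functions on $\Z^d$ the Hilbert norm
\[
\|f\|_*^2=L^{2-d}\sum_e(\nabla f(e))^2+L^{-d}\sum_xf(x)^2 .
\]
Evaluation at a site has squared dual norm $L^{d-2}(-\Delta+L^{-2})^{-1}(0,0)\le CL^{d-2}\log L$. Sample $\lfloor L^{d-3/2}\rfloor$ independent uniform points of $V_n$. The difference between their empirical measure and the uniform measure on $V_n$ has expected squared dual norm $O(L^{-1/2}\log L)$. So there is $S_n\subset V_n$ with $|S_n|\le L^{d-3/2}$ such that every $f$ vanishing on $S_n$ has average $o(1)\|f\|_*$ over $V_n$.

Let $f_n\ge0$ attain $\Lambda_\eps(A_n,S_n,0)$, and let $u_\eps$ be the limit of its interpolations. Then $\int_{\widehat V_n}u_\eps\to0$. By \eqref{good} and \eqref{lsc}, $\int|\nabla u_\eps|^2\le\lambda(\Omega)+2\eps p$. By the spectral gap, $u_\eps\to\varphi_\Omega$ in $L^2$ as $\eps\to0$. Hence $\int_{\widehat V_n}\varphi_\Omega\to0$. But $\varphi_\Omega>0$ on $\Omega$ and $|\widehat V_n\setminus\Omega|\to0$, so $|\widehat V_n|\to0$. This is a contradiction.
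\end{proof}

\begin{proof}[Proof of Theorem \ref{T:alld}]
Lemma \ref{L:compact} produces a minimiser, and shows that every sequence has a subsequence along which $\chi_t\to\chi$. If the last assertion failed along some sequence, we could choose paths in $G_n$ which violate it. This would contradict the lemma.
\end{proof}

\subsection{Proof of condensation for every $\beta$}

When $\beta$ is small we cannot afford to count contours. Instead we compare $\cE_t$ with paths which violate it in a recognisable way. Let $\p^+R$ be the set of sites outside $R$ with a neighbour in $R$.

\begin{lem}\label{L:insert}
Let $\kappa=\beta\int_0^{\beta\wedge1}e^{-2dh}\,dh$. For all $t,\beta>0$ and $k\ge1$,
\[
\PP(\cE_t,\ |\p^+R_t|=k)\le e^{2d}(t+k+1)(1+\kappa)^{-k}.
\]
\end{lem}

\begin{proof}
Consider the measure $\mathcal W=\int_0^\infty\PP(X|_{[0,s]}\in\cdot\,)\,ds$ on finite paths. For each sequence of sites, it gives the holding times $h_0,\dots,h_n$ the density $e^{-2d\sum h_i}$. Let $\mathcal A$ be the set of paths with duration in $[t,t+1]$, with local time at least $\beta$ throughout their range $R$, and with $|\p^+R|=k$. Forbidding jumps during $[t,t+1]$ shows that
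\[
\mathcal W(\mathcal A)\ge e^{-2d}\,\PP(\cE_t,\ |\p^+R_t|=k).
\]

For each $y\in\p^+R$ fix a neighbour $x_y\in R$, by a rule depending only on $R$. Take a path in $\mathcal A$, a subset $Y\subset\p^+R$, and numbers $s_y\in(0,\beta)$ and $h_y\in(0,\beta\wedge1)$ for $y\in Y$. At the moment when the local time at $x_y$ reaches $s_y$, insert a jump to $y$, a stay of length $h_y$, and a jump back.

In the new path, $Y$ is exactly the set of visited sites with local time less than $\beta$. So the construction is injective, apart from a null set of parameters. It has Jacobian one and multiplies the density by $e^{-2d\sum h_y}$. Integrating over $(s_y,h_y)$ and summing over $Y$, we find a set of paths of measure $(1+\kappa)^k\,\mathcal W(\mathcal A)$. All of them have duration at most $t+k+1$, so this measure is at most $t+k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:allbeta}]
We first show that, for $K$ large enough,
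\begin{equation}\label{perim}
\PP^*(|\p A_t|\ge KL^{d-1})\to0 .
\end{equation}
By \eqref{FK} with $W=0$, $w=0$, $S=\emptyset$ and $\eps=\frac13$, we have $\PP(\cE_t,|\p A_t|=s)\le C^se^{-2\beta s/3}$. Together with Corollary \ref{C:lower}, this gives \eqref{perim} when $\beta$ exceeds some constant $\beta^*$. For $\beta\in[\beta_*,\beta^*]$, use Lemma \ref{L:insert} instead, noting that $|\p A_t|\le2d|\p^+R_t|$ and $\log t=O(\log L)$.

The bound on $|R_t|$ follows from \eqref{perim} by isoperimetry. If $d=2$, then $A_t$ is connected and so $\diam R_t\le|\p A_t|$. Finally, $\diam R_t\le\eta L$ forces the walk to stay in $[-\eta L,\eta L]^d$. This has probability at most $CL^{d/2}\exp(-c\eta^{-2}\beta L^{d-1})$, which is $o(\PP(\cE_t))$ for small $\eta$.
\end{proof}

\section{Proof of Theorem \ref{T:plane}}\label{S:fill}

Let $d=2$ and $\beta\to\infty$. The asymptotics of $\PP(\cE_t)$ follow from Theorems \ref{T:alld} and \ref{T:geom}(1).

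In Lemma \ref{L:compact} the limit is now a translate of $Q$. So the bounding rectangle of $\widehat A_n$ asymptotically contains this square. Since $A_n$ is connected, the perimeter of that rectangle is at most $L^{-1}|\p A_n|$, which tends to $\Per(Q)$. Hence the rectangle converges to the square. This proves the outer inclusion. It also shows that $\mu_t$, recentred at $z_t/L$, converges to $\varphi_Q^2\,dx$ in $\PP^*$-probability.

It remains to show that, with high probability, the walk visits every site of $z_t+(1-\eta)LQ$. Call these sites \emph{deep}, and let $B(x,b)$ be the set of sites within $\ell^\infty$ distance $b$ of $x$. Since $\varphi_Q$ is continuous and positive on $Q$, there is $c_0=c_0(\eta)>0$ with the following property. For each fixed small $\rho>0$, with $\PP^*$-probability tending to one, every deep site $x$ satisfies $|x|\le CL$ and
\begin{equation}\label{mass}
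\sum_{y\in B(x,b/4)}\ell_t(y)\ge c_0(b/L)^2\,t\qquad\text{for }b\in\{\rho L,\ \rho L/4\}.
\end{equation}
It therefore suffices to prove the following bound for one small $\rho$, uniformly in $x$:
\begin{equation}\label{goal}
\PP^*\big(\text{\eqref{mass} holds and }x\notin R_t\big)\le e^{-\sqrt L}.
\end{equation}

\subsection{Good intervals}

Fix $x$ and one of the two values of $b$, and let $h=\eps b^2$. A \emph{grid interval} is an interval $[jh,(j+1)h]\subset[0,t]$. It is \emph{good} if the walk stays in $B(x,b)$ throughout it and is in $B(x,b/2)$ at both endpoints. Let $\cN_b$ be the event that there are at least $\beta L$ good intervals.

\begin{lem}\label{L:many}
There is $\eps>0$, depending only on $c_0$, such that for large $L$,
\[
\PP(\text{\eqref{mass} holds and }\cN_b\text{ fails})\le e^{-(\chi+1)\beta L}.
\]
\end{lem}

\begin{proof}
Let $\sigma_1$ be the hitting time of $B(x,b/4)$, and let $\sigma_{i+1}$ be the first time from $\sigma_i+2h$ onwards at which the walk is in this box. Put $k=\lceil c_0\beta L/(4\eps)\rceil$. Then \eqref{mass} implies $\sigma_k+2h\le t$.

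By Doob's inequality, given the past, the walk leaves $B(x,b/2)$ during $[\sigma_i,\sigma_i+2h]$ with probability at most $C\eps$. If it does not, this time window contains a good interval. The probability that it leaves in at least half of the first $k$ windows is at most $2^k(C\eps)^{k/2}$. For small $\eps$ this is at most $e^{-k}$, and $k\ge(\chi+1)\beta L\ge2\beta L$.
\end{proof}

We fix this $\eps$. In the rest of the section the constants $c,C$ may depend on $\eps$, but not on $\rho$. For a non-empty set $V\subset B(x,b/2)$ put
\[
I(V)=|V|^{-2}\sum_{v,w\in V}\log\frac{4b}{1+|v-w|_\infty}.
\]

\begin{lem}\label{L:bridge}
Consider a random walk bridge of duration $h$ with endpoints in $B(x,b/2)$. Let $b\le b'\le2b$, and let $L$ be large.
\begin{enumerate}
\item The bridge stays in $B(x,b)$ with probability at least $c$.
\item Conditioned on this, it hits $V$ with probability at least $c/I(V)$.
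\item Let $y\in B(x,b')$ be at distance at least $b/(2\log L)$ from the complement of this box. Conditioned to stay in $B(x,b')$, the bridge spends time at least $(\log L)^{-5}$ at $y$ with probability at least $(\log L)^{-10}$.
\end{enumerate}
\end{lem}

\begin{proof}
The heat kernel $p^B$ killed outside $B=B(x,b')$ is a product of two one-dimensional kernels. For $s\in[h/3,h]$, $v\in B(x,b/2)$ and $w\in B$, the standard one-dimensional estimates give
\[
p^B_s(v,w)\ge cb^{-4}\operatorname{dist}(w,B^c)^2 .
\]
The free kernel satisfies $p_s\le Cb^{-2}$ for these $s$. Also $\int_0^hp_s(v,w)\,ds\le C\log(4b/(1+|v-w|_\infty))$ whenever $|v-w|_\infty\le b$. The first two bounds give (1).

Now consider local times during the middle third of the conditioned bridge. Their average over $V$ has mean at least $c$ and second moment at most $CI(V)$. The local time at $y$ has mean at least $c(\log L)^{-4}$ and second moment at most $C\log L$. The Paley--Zygmund inequality gives (2) and (3).
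\end{proof}

Let $F_b$ be the event that $\ell_t(y)\in\{0\}\cup[\beta,\infty)$ for all $y\notin B(x,b)$. It contains $\cE_t$. Condition on the set of good intervals and on the path outside their interiors. This determines all local times outside $B(x,b)$. The missing pieces are independent bridges, each conditioned to stay in $B(x,b)$. So if $H$ is any event determined by the local times outside $B(x,b)$, Lemma \ref{L:bridge}(2) gives
\begin{equation}\label{gain}
\PP(\cE_t\cap\cN_b\cap H,\ R_t\cap V=\emptyset)\le e^{-c\beta L/I(V)}\,\PP(F_b\cap\cN_b\cap H).
\end{equation}
To use this, we must bound the cost of restoring the constraint inside $B(x,b)$. We do so in two ways.

\subsection{A fully visited annulus}

Let $M=\lceil\log L\rceil$ and $r_j=(1+j/M)\rho L/4$. For $1\le j\le M$, let $H_j$ be the event that the annulus $\mathsf A_j=B(x,r_j)\setminus B(x,r_{j-1})$ is contained in $R_t$.

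\begin{lem}\label{L:annulus}
If $\rho$ is small enough, then for large $L$ and $\beta$,
\[
\PP^*(\cN_{\rho L}\text{ holds and no }H_j\text{ does})\le e^{-c\beta L}.
\]
\end{lem}

\begin{proof}
Let $b=\rho L$. If no $H_j$ holds, then $R_t$ misses a set $V=\{v_1,\dots,v_M\}$ with $v_j\in\mathsf A_j$. There are $e^{O(\log^2L)}$ such sets. Each has $|v_i-v_j|_\infty\ge(|i-j|-1)b/(4M)$, so
\[
I(V)\le\frac1M\Big(3\log(4b)+2\sum_{k=1}^M\log\frac{16M}k\Big)\le C .
\]
By \eqref{gain}, the probability in the lemma is at most $e^{-c\beta L}\,\PP(F_b\cap\cN_b)/\PP(\cE_t)$.

On $F_b\cap\cN_b$ the walk hits $B(x,b)$ by time $t$. At the first hitting time, insert a loop which stays in this box and spends time at least $\beta$ at each of its sites. By Proposition \ref{P:cover}, with $U=(-1,1)^2$ and $\delta=\frac14$, such a loop of a fixed duration $T=O(\beta b^{5/2})$ has probability at least $e^{-C_1\beta b}$. Here $C_1$ is an absolute constant. The resulting path belongs to $\cE_{t+T}$. So the strong Markov property gives
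\[
\PP(F_b\cap\cN_b)\le e^{C_1\rho\beta L}\,\PP(\cE_{t+T}).
\]
Since $T=o(t)$, Theorem \ref{T:alld} shows that $\PP(\cE_{t+T})=e^{o(\beta L)}\PP(\cE_t)$. As $c$ does not depend on $\rho$, we may choose $\rho$ with $C_1\rho<c/2$.
\end{proof}

\subsection{Filling the annulus}

Fix $\rho$ as in Lemma \ref{L:annulus}, and now let $b=\rho L/4=r_0$. Every annulus $\mathsf A_j$ lies outside $B(x,b)$.

\begin{lem}\label{L:repair}
For each $j$, $\ \PP(F_b\cap\cN_b\cap H_j)\le\exp\big(O(\beta\sqrt L\log L)\big)\,\PP(\cE_t)$.
\end{lem}

\begin{proof}
Let $k=\lceil\beta\sqrt L\rceil$. For a set $J$ of $k$ grid intervals, let $F^J$ be the event that:
\begin{itemize}
\item the walk is in $B(x,b/2)$ at the endpoints of the intervals of $J$;
\item the local time accumulated outside these intervals lies in $\{0\}\cup[\beta,\infty)$ at every site outside $B(x,b)$, and is at least $\beta$ on $\mathsf A_j$.
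\end{itemize}
Taking $J$ to consist of good intervals shows that $F_b\cap\cN_b\cap H_j\subset\bigcup_JF^J$. There are $O(\beta L)$ grid intervals, so there are $\exp(O(k\log L))$ sets $J$.

Condition on the path outside the interiors of the intervals of $J$, and suppose that $F^J$ holds. The missing pieces are $k$ independent bridges. By Lemma \ref{L:bridge}(1), they all stay in $B(x,r_j)$ with probability at least $c^k$.

Given this, fix $y\in B(x,r_{j-1})$. By Lemma \ref{L:bridge}(3) and the binomial tail bound, the bridges spend total time at least $\frac12k(\log L)^{-15}\ge\beta$ at $y$, except with probability $\exp(-ck(\log L)^{-10})$. By a union bound, with probability at least $\frac12$ this happens for all such $y$.

In that case $\cE_t$ holds. Indeed, the sites of $B(x,r_{j-1})$ have been covered by the bridges, those of $\mathsf A_j$ were covered already, and the bridges visit no others. Thus $\PP(F^J)\le2c^{-k}\PP(\cE_t)$. Summing over $J$ proves the lemma.
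\end{proof}

Apply \eqref{gain} with $V=\{x\}$ and $H=H_j$. Since $I(\{x\})=\log(4b)$, Lemma \ref{L:repair} gives
\[
\PP^*(\cN_b\cap H_j,\ x\notin R_t)\le\exp\big(-c\beta L/\log L+O(\beta\sqrt L\log L)\big).
\]
Sum this over $j\le M$ and add the bound of Lemma \ref{L:annulus}. Add also the bounds of Lemma \ref{L:many} for both values of $b$, divided by $\PP(\cE_t)=e^{-(\chi+o(1))\beta L}$. This proves \eqref{goal}. A union bound over the $O(L^2)$ sites with $|x|\le CL$ completes the proof of Theorem \ref{T:plane}.\qed

\section{Open problems and conjectures}

\paragraph{Uniqueness in higher dimensions.}
The Brunn--Minkowski argument of \cite{BP2} is specific to the plane. For $d\ge3$ we expect the following, which would make the limit in Theorem \ref{T:alld} deterministic up to translation.

\medskip\noindent\textbf{Conjecture.} The minimiser of \eqref{chi} is convex and unique up to translation.

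\paragraph{Stronger convergence.}
For $d\ge3$ our estimates do not exclude thin filaments or isolated holes, since both cost less than surface order. We expect the two inclusions of Theorem \ref{T:plane} to hold in every dimension, with $Q$ replaced by the minimiser.

\paragraph{Fixed $\beta$.}
Theorem \ref{T:allbeta} shows that the walk condenses at every fixed $\beta>0$, but we have not identified its shape there. The errors of order $L^{d-1}$ in Proposition \ref{P:cover} and in the count of contours are then no longer negligible. They should replace the $\ell^1$ norm by a surface tension depending on $\beta$.

\end{document}
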